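# A short proof of the ideal-related lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gabe's ideal-related versions of the Choi–Effros and Effros–Haagerup lifting theorems. It combines Arveson's gluing of completely positive maps with a maximal-ideal argument. The proof also removes hypotheses: the kernel of the extension need not have Property (UBS), and upper semicontinuity suffices. Consequently $\mathrm E(X;A,B)\cong KK(X;A,B)$ for separable, nuclear, continuous $A$ and every separable $B$ over a second countable space $X$.

## 1. Introduction

Ideals are closed and two-sided, and *ccp* means contractive and completely positive. A map is *factorable* if it equals $\beta\rho$ for ccp maps $\rho\colon A\to M_n$ and $\beta\colon M_n\to E$. A ccp map is *nuclear* if it is a point-norm limit of factorable maps.

Let $X$ be a topological space. An *$X$-C\*-algebra* is a C\*-algebra $A$ with an order-preserving assignment $U\mapsto A(U)$ of ideals to the open subsets of $X$. It is

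- *lower semicontinuous* if $A(X)=A$ and $A(\operatorname{int}\bigcap_\lambda U_\lambda)=\bigcap_\lambda A(U_\lambda)$ for all families $(U_\lambda)$;
- *upper semicontinuous* if $A(\emptyset)=0$ and $A(\bigcup_\lambda U_\lambda)=\overline{\sum_\lambda A(U_\lambda)}$ for all families $(U_\lambda)$.

A map $\varphi\colon A\to D$ is *equivariant* if $\varphi(A(U))\subseteq D(U)$ for all $U$. An *extension of $X$-C\*-algebras* is an exact sequence
$$0\to B\to E\xrightarrow{\,q\,}D\to0$$
with $B(U)=B\cap E(U)$ and $D(U)=q(E(U))$ for all $U$.

### Previous results

The classical lifting theorems are due to Choi–Effros [CE] and Effros–Haagerup [EH]. Their ideal-related version is the main theorem of [G1].

> **Theorem** (Gabe [G1, Theorem 5.6]). Let $0\to B\to E\to D\to0$ be an extension of $X$-C\*-algebras in which $B$ is separable and has Property (UBS). For instance, $B$ may be separable, nuclear and upper semicontinuous. Let $A$ be separable, exact and lower semicontinuous. An equivariant completely positive map $\varphi\colon A\to D$ has an equivariant completely positive lift if (i) $\varphi$ is nuclear, or (ii) $E$ is exact and $B$ is nuclear.

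Property (UBS) asks for a separable, commutative, upper semicontinuous $X$-C\*-algebra $C$ and a completely positive map $\Phi\colon C\to M(B)$ with $B(U)=\overline{B\Phi(C(U))B}$ for all $U$. Since $\Phi$ is linear and continuous, this implies that $B$ is upper semicontinuous.

Gabe deduces that $\mathrm E(X;A,B)\cong KK(X;A,B)$ when $A$ and $B$ are separable and nuclear and $A$ is continuous [G1, Theorem 6.2]. For locally compact Hausdorff $X$, see also [DM]. As recorded in [G1], Kirchberg had announced partially overlapping results.

The proof in [G1] uses:

- Michael's selection theorem;
- a Hahn–Banach theorem for operator convex cones;
- Kasparov's stabilisation, dilation and absorption theorems;
- an analysis of ideals in stable multiplier algebras;
- for nuclear $B$, the deep theorem of Kirchberg and Rørdam that $B\otimes\mathcal O_2$ contains a regular abelian subalgebra [KR, Theorem 6.11].

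The related constructions of equivariant maps in [HK] and [G2] also pass through regular abelian subalgebras. I know of no other proof of the lifting theorem.

### What is new

We prove a stronger theorem using none of these five ingredients. Call a ccp map $\varphi\colon A\to D$ *residually nuclear* if the induced map $A/I\to D/J$ is nuclear whenever $I,J$ are ideals with $\varphi(I)\subseteq J$.

**Theorem 1.** *Let $0\to B\to E\to D\to0$ be an extension of $X$-C\*-algebras with $B$ upper semicontinuous. Let $A$ be separable and lower semicontinuous, and let $\varphi\colon A\to D$ be an equivariant ccp map. Suppose that one of the following holds.*

*(i) $\varphi$ is residually nuclear. This is the case if $A$ is exact and $\varphi$ is nuclear.*

*(ii) $E$ is exact, and $B$ is nuclear and $\sigma$-unital.*

*Then $\varphi$ has an equivariant ccp lift $A\to E$. In case (i) the lift can be chosen nuclear.*

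After rescaling $\varphi$, this contains Gabe's theorem. In (i), $B$ need not be separable or have Property (UBS). In (ii), $A$ need not be exact. Section 6 deduces the comparison of $\mathrm E$-theory and $KK$-theory, with no nuclearity assumption on the second variable.

The new step is Lemma 5, which reduces an approximation problem to the prime quotients of $E$. The gluing is Arveson's [Ar]. The successive improvement of approximate selections follows Michael [Mi], and the use of Zorn's lemma is modelled on Ransford's proof of the Bishop–Stone–Weierstrass theorem [Ra].

### Standard facts used

A proper ideal $P$ is *prime* if $I\cap J\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$. Primitive ideals are prime, so every ideal is the intersection of the prime ideals containing it.

We use quasicentral approximate units, Arveson's extension theorem, and the elementary fact that ccp maps from $M_n$ into a quotient have ccp lifts. See [Ar] and [BO].

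Exactness enters only in Lemmas 7 and 8, through two textbook facts that are also used in [G1].

**(E1)** If $C$ is unital and exact and $I$ is a proper ideal, then every finite-dimensional operator system in $C/I$ has a unital completely positive lift to $C$. This is due to Kirchberg and Effros–Haagerup; see [BO, Corollary 9.4.1 and Proposition 9.1.4].

**(E2)** If $C\subseteq\mathbb B(H)$ is exact, then the inclusion is nuclear. This is due to Kirchberg; see [BO, Section 3.9].

## 2. Two elementary lemmas

In Sections 2 and 3, $A$ is a separable C\*-algebra and $E$ is any C\*-algebra. Fix contractions $a_1,a_2,\dots\in A$ with dense linear span and $\|a_k\|\to0$. For ccp maps $\theta,\chi\colon A\to E$ and an ideal $I$ of $E$, put
$$d_I(\theta,\chi)=\max_k\|\theta(a_k)-\chi(a_k)+I\|,\qquad d=d_0 .$$
We use the same notation when a map takes values in $E/B$ for an ideal $B\subseteq I$, and for the distance from a map to a set of maps.

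The metric $d$ is complete and induces the point-norm topology on ccp maps. Since $a_k\to0$, an inequality $d_I(\theta,\chi)<r$ needs checking only for a finite set of indices $k$ depending on $r$. The usual properties of quotient norms therefore give
$$d_{I\cap J}=\max(d_I,d_J),\qquad d_{\overline{\bigcup I_\lambda}}=\inf_\lambda d_{I_\lambda}\quad\text{for a chain }(I_\lambda).\tag{1}$$

For a positive contraction $e\in E$, write
$$x\,\#_e\,y=e^{1/2}xe^{1/2}+(1-e)^{1/2}y(1-e)^{1/2}.$$
This defines a ccp map $E\oplus E\to E$. Applying it pointwise to ccp maps $\theta,\chi$ gives a ccp map $\theta\,\#_e\,\chi$, and
$$d_I(\theta\,\#_e\,\chi,\ \theta'\,\#_e\,\chi')\le\max\big(d_I(\theta,\theta'),\,d_I(\chi,\chi')\big).\tag{2}$$
If $e$ lies in an ideal $J$, then $\theta\,\#_e\,\chi$ equals $\chi$ modulo $J$.

**Lemma 2** (Arveson's gluing). *Let $I,J$ be ideals of $E$, and let $\theta,\chi\colon A\to E$ and $\varphi\colon A\to E/I$ be ccp. Suppose that $d_I(\theta,\varphi)<r$ and $d_{I+J}(\chi,\varphi)<r$. Then $d_I(\theta\,\#_e\,\chi,\varphi)<r$ for some positive contraction $e\in J$.*

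*Proof.* Let $e$ run through an approximate unit of $J$ that is quasicentral in $E$, and compute in $E/I$. Fix $k$ and put $x=\varphi(a_k)$. We can write $\theta(a_k)=x+y$ and $\chi(a_k)=x+z+j$, where $\|y\|,\|z\|<r$ and $j\in(I+J)/I$. Then
$$(\theta\,\#_e\,\chi)(a_k)-x=y\,\#_e\,z+(x\,\#_e\,x-x)+(1-e)^{1/2}j(1-e)^{1/2}.$$
The first term has norm at most $\max(\|y\|,\|z\|)<r$, and the other two tend to zero. Only finitely many $k$ need checking. ∎

For an ideal $N$ of $A$, let $\mathcal F(N)$ be the set of factorable maps $\beta\rho\colon A\to E$ with $\rho(N)=0$. It contains $0$. It is also closed under each operation $\#_e$, because $\beta_1\rho_1\,\#_e\,\beta_2\rho_2$ factors through the block diagonal map $\rho_1\oplus\rho_2$.

The next lemma is a matrix form of the familiar fact that the state space of $A/N$ depends lower semicontinuously on $N$.

**Lemma 3.** *Let $\theta\in\mathcal F(N)$ and $\delta>0$. There is a finite set $G\subseteq A\setminus N$ such that $d(\theta,\mathcal F(N'))<\delta$ for every ideal $N'$ of $A$ disjoint from $G$.*

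*Proof.* Write $\theta=\beta\rho$ with $\rho\colon A\to M_n$ vanishing on $N$. Extend $\rho$ to a unital completely positive map on the algebra $\tilde A$ obtained by adjoining a new unit. Recall from [BO, Proposition 1.5.14] that the formula
$$\sigma(x)_{ij}=n\,g(x\otimes e_{ij})$$
matches completely positive maps $\sigma\colon\tilde A\to M_n$ with positive functionals $g$ on $M_n(\tilde A)$. The map $\rho$ corresponds to a state $f$ that vanishes on $M_n(N)$.

Put $a_0=1$. Choose $m$ with $2\|a_k\|<\delta$ for $k>m$, and $\eta>0$ with $12n^2\eta<\delta$. Let $V$ be the real span of the real and imaginary parts of the elements $a_k\otimes e_{ij}$ with $0\le k\le m$. Let $Y$ be a finite $\eta$-dense subset of the unit ball of $V$.

For $y\in Y$, the element $z_y=(y-f(y)1+\eta1)_+$ satisfies $f(z_y)\ge\eta$. So it has a matrix entry $c_y\notin N$. Put
$$G=A\cap\{c_y:y\in Y\}.$$

Suppose that $N'\cap G=\emptyset$. Let $S$ be the set of states of $M_n(\tilde A)$ that vanish on $M_n(N')$. Each $z_y$ is nonzero modulo $M_n(N')$, so for each $y\in Y$ some $g\in S$ has $g(y)>f(y)-\eta$. Hence
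$$\sup_{g\in S}g(v)\ge f(v)-3\eta\qquad(v\in V,\ \|v\|\le1).$$
The set $S|_V$ is compact and convex in the finite-dimensional space $V^*$. By separation, some $g\in S$ satisfies $\|(g-f)|_V\|\le3\eta$.

The map $\sigma$ corresponding to $g$ vanishes on $N'$, and $\|\sigma(a_k)-\rho(a_k)\|\le6n^2\eta$ for $0\le k\le m$. In particular $\|\sigma\|=\|\sigma(1)\|\le1+6n^2\eta$. So $\rho'=\sigma|_A/\max(1,\|\sigma\|)$ is ccp, and $\|\rho'(a_k)-\rho(a_k)\|\le12n^2\eta<\delta$ for $1\le k\le m$. Thus $\beta\rho'\in\mathcal F(N')$ and $d(\theta,\beta\rho')<\delta$. ∎

## 3. From prime quotients to a global lift

Suppose we are given an ideal $A_P$ of $A$ for each prime ideal $P$ of $E$, and an ideal $L(a)$ of $E$ for each $a\in A$, such that
$$a\in A_P\iff L(a)\subseteq P.\tag{L}$$
Write $\mathcal F_P=\mathcal F(A_P)$. For $\delta>0$, a *$\delta$-selection* is a factorable map $\psi\colon A\to E$ such that
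$$d_P(\psi,\mathcal F_P)<\delta\quad\text{for every prime ideal }P\text{ of }E.$$
The zero map is an example.

**Lemma 4.** *Let $\chi$ be a $\delta$-selection and $J$ an ideal of $E$. Let $\theta$ be a factorable map with $d_Q(\theta,\mathcal F_Q)<\delta$ for all primes $Q\not\supseteq J$. Then $\theta\,\#_e\,\chi$ is a $\delta$-selection for every positive contraction $e\in J$.*

*Proof.* The map is factorable. Modulo a prime containing $J$, it equals $\chi$. At any other prime $Q$, use (2) and the fact that $\mathcal F_Q$ is closed under $\#_e$. ∎

In the next lemma it is essential that $\delta$ is independent of $r$.

**Lemma 5.** *Let $B$ be an ideal of $E$, let $r>0$, and let $\varphi\colon A\to E/B$ be ccp. Suppose that $d_P(\varphi,\mathcal F_P)<r$ for every prime $P\supseteq B$. Then for every $\delta>0$ there is a $\delta$-selection $\psi$ with $d_B(\psi,\varphi)<r$.*

*Proof.* Say that a $\delta$-selection $\psi$ *solves* an ideal $I\supseteq B$ if $d_I(\psi,\varphi)<r$. Call $I$ *unsolvable* if there is no such $\psi$.

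Suppose that $B$ is unsolvable. By (1), the closed union of a chain of unsolvable ideals is unsolvable. Zorn's lemma gives a maximal unsolvable ideal $P$. It is proper, since the zero map solves $E$.

*Case 1: $P$ is not prime.* Then $P=I\cap J$ for ideals $I,J$ strictly containing $P$. By maximality, some $\theta$ solves $I$ and some $\chi$ solves $J$. Since $d_{I+J}(\chi,\varphi)\le d_J(\chi,\varphi)<r$, Lemma 2 gives $e\in J$ such that $\psi=\theta\,\#_e\,\chi$ satisfies $d_I(\psi,\varphi)<r$. Also $d_J(\psi,\varphi)=d_J(\chi,\varphi)<r$. By Lemma 4 and (1), $\psi$ solves $P$. This is a contradiction.

*Case 2: $P$ is prime.* Choose $\theta\in\mathcal F_P$ with $d_P(\theta,\varphi)<r$. Let $G\subseteq A\setminus A_P$ be the finite set given by Lemma 3 for $\theta$ and $\delta$. Put
$$J=\bigcap_{a\in G}L(a),$$
with $J=E$ if $G$ is empty. By (L), none of these finitely many ideals $L(a)$ lies in $P$. As $P$ is prime, $J\not\subseteq P$. By maximality, some $\chi$ solves $P+J$. Lemma 2 gives $e\in J$ with
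$$d_P(\theta\,\#_e\,\chi,\varphi)<r.$$

If $Q\not\supseteq J$ is prime, then $Q$ contains no $L(a)$ with $a\in G$. So $A_Q\cap G=\emptyset$ by (L), and $d_Q(\theta,\mathcal F_Q)<\delta$ by the choice of $G$. Lemma 4 shows that $\theta\,\#_e\,\chi$ is a $\delta$-selection. It solves $P$, again a contradiction. ∎

**Proposition 6.** *Let $\varphi\colon A\to E/B$ be ccp with $d_P(\varphi,\mathcal F_P)=0$ for every prime $P\supseteq B$. Then $\varphi$ has a nuclear ccp lift $\psi\colon A\to E$ with $\psi(a)\in L(a)$ for all $a\in A$.*

*Proof.* We construct $2^{-n}$-selections $\psi_n$ with
$$d_B(\psi_n,\varphi)<2^{-n},\qquad d(\psi_{n+1},\psi_n)<2^{1-n}.$$
Lemma 5 provides $\psi_1$. Given $\psi_n$, put $r=2^{-n}$. Apply Lemma 5 once to $\psi_n$ and the ideal $0$, and once to $\varphi$ and the ideal $B$. We obtain $(r/2)$-selections $\theta$ and $\chi$ with
$$d(\theta,\psi_n)<r,\qquad d_B(\chi,\varphi)<r/2.$$
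Then $d_B(\chi,\psi_n)<2r$. Lemma 2, with $I=0$ and $J=B$, gives $e\in B$ such that $\psi_{n+1}=\theta\,\#_e\,\chi$ satisfies $d(\psi_{n+1},\psi_n)<2r$. This map is an $(r/2)$-selection by Lemma 4, and it equals $\chi$ modulo $B$. This completes the induction.

The limit $\psi=\lim\psi_n$ is a nuclear ccp lift of $\varphi$, and $d_P(\psi,\mathcal F_P)=0$ for every prime $P$. So, modulo $P$, it is a pointwise limit of maps vanishing on $A_P$. Hence $\psi(A_P)\subseteq P$. By (L), $\psi(a)$ lies in every prime ideal containing $L(a)$, and therefore in $L(a)$. ∎

## 4. Proof of Theorem 1(i)

Let $\varphi$ be residually nuclear. Since $A$ is lower semicontinuous, each $a\in A$ has a smallest open set $U_a$ with $a\in A(U_a)$. Let $\langle a\rangle$ be the ideal generated by $a$, and let $K(a)$ be the ideal of $D$ generated by $\varphi(\langle a\rangle)$. Equivariance gives $K(a)\subseteq D(U_a)=q(E(U_a))$. Put
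$$L(a)=E(U_a)\cap q^{-1}(K(a)).$$
Then $L(a)\cap B=B(U_a)$ and $q(L(a))=K(a)$. We define $A_P$ and check (L) for the two kinds of prime ideal $P$ of $E$.

*Suppose $P\not\supseteq B$.* Let $W$ be the union of all open sets $U$ with $B(U)\subseteq P$, and put $A_P=A(W)$. Upper semicontinuity gives $B(W)\subseteq P$. Since $P$ is prime and does not contain $B$,
$$L(a)\subseteq P\iff B(U_a)\subseteq P\iff U_a\subseteq W\iff a\in A_P.$$

*Suppose $P\supseteq B$.* Let $A_P$ be the largest ideal of $A$ that $\varphi$ maps into $q(P)$, namely the closed sum of all such ideals. Then
$$L(a)\subseteq P\iff K(a)\subseteq q(P)\iff a\in A_P.$$
Moreover, the induced map $A/A_P\to D/q(P)=E/P$ is nuclear. Approximate it by factorable maps, and lift their second factors $M_n\to E/P$ to $E$. This shows that $d_P(\varphi,\mathcal F_P)=0$.

Proposition 6 now gives a nuclear ccp lift $\psi$ with $\psi(a)\in L(a)\subseteq E(U_a)$ for all $a$. If $a\in A(U)$, then $U_a\subseteq U$, so $\psi(a)\in E(U)$. Thus $\psi$ is equivariant.

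The remaining assertion of (i) is the following known fact (see [Da]).

**Lemma 7.** *A nuclear ccp map $\varphi\colon C\to D$ with $C$ exact is residually nuclear.*

*Proof.* Let $\varphi(I)\subseteq J$. Write $p\colon C\to C/I$ for the quotient map and $\bar\varphi\colon C/I\to D/J$ for the induced map. Then $\bar\varphi p$ is nuclear.

Let $F\subseteq C/I$ be finite. By (E1), the operator system in $\tilde C/I$ generated by $F$ has a unital completely positive lift $s$ to $\tilde C$. Necessarily $s(F)\subseteq C$. Approximate $\bar\varphi p$ on $s(F)$ by a factorable map $\beta\rho$, and extend $\rho$ unitally to $\tilde C$. By Arveson's theorem, $\rho s$ extends to a ccp map $\rho'\colon\tilde C/I\to M_n$. For $x\in F$, the element $\beta\rho'(x)=\beta\rho(s(x))$ approximates $\bar\varphi p(s(x))=\bar\varphi(x)$. ∎

## 5. Proof of Theorem 1(ii)

As in [G1], we apply part (i) to the corona extension. The next lemma is a case of [G1, Proposition 3.2], proved there by absorption. We give a direct proof.

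**Lemma 8.** *If $B$ is a $\sigma$-unital nuclear ideal in an exact C\*-algebra $E$, then the canonical homomorphism $\sigma\colon E\to M(B)$ is nuclear.*

*Proof.* Fix a finite set $F\subseteq E$ and $\varepsilon>0$. Take an increasing approximate unit $(e_k)_{k\ge1}$ of $B$ that asymptotically commutes with $F$. Put $e_0=0$ and $f_k=(e_k-e_{k-1})^{1/2}$. The square root is a uniform limit of polynomials on $[0,1]$. So, after passing to a subsequence of $(e_k)$, we may assume that $\sum_k\|[f_k,x]\|<\varepsilon$ for $x\in F$. Since $\sum f_k^2=1$ strictly,
$$\Big\|\sigma(x)-\sum_kf_kxf_k\Big\|<\varepsilon\qquad(x\in F).$$

Represent $E\subseteq\mathbb B(H)$. For each $k$, choose a positive contraction $u\in B$ with $\|f_k(uxu-x)f_k\|<2^{-k}\varepsilon$ for $x\in F$. The map $x\mapsto uxu$ from $E$ to $B$ is nuclear because $B$ is. Approximate it by a factorable map and extend the first factor to $\mathbb B(H)$. This gives a ccp map $\gamma_k\colon\mathbb B(H)\to B$ with
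$$\|f_k(\gamma_k(x)-x)f_k\|<2^{-k}\varepsilon\qquad(x\in F).$$

The strictly convergent sum $\gamma=\sum_kf_k\gamma_k(\cdot)f_k$ is a ccp map $\mathbb B(H)\to M(B)$, and $\|\gamma(x)-\sigma(x)\|<2\varepsilon$ for $x\in F$. By (E2), $\gamma|_E$ is nuclear. Hence $\sigma$ is nuclear. ∎

Now assume (ii). Let $\pi\colon M(B)\to\mathcal Q=M(B)/B$ be the quotient map. Let $\tau\colon D\to\mathcal Q$ be the Busby map, so that $\tau q=\pi\sigma$. Put
$$M(B)(U)=\{m\in M(B):mB\subseteq B(U)\},\qquad\mathcal Q(U)=\pi(M(B)(U)).$$
Then $B\cap M(B)(U)=B(U)$, so $0\to B\to M(B)\to\mathcal Q\to0$ is an extension of $X$-C\*-algebras. Since $E(U)B\subseteq B(U)$, the maps $\sigma$ and $\tau$ are equivariant.

The map $\tau\varphi$ is residually nuclear. Indeed, if $\tau\varphi(I)\subseteq J$, then the induced map factors as
$$A/I\longrightarrow D/\tau^{-1}(J)=E/(\pi\sigma)^{-1}(J)\longrightarrow\mathcal Q/J.$$
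The second arrow is induced by $\pi\sigma$, so it is nuclear by Lemmas 8 and 7. By part (i), $\tau\varphi$ has an equivariant ccp lift $\psi_0\colon A\to M(B)$.

The pair $(\sigma,q)$ identifies $E$ with the pullback $\{(m,x)\in M(B)\oplus D:\pi(m)=\tau(x)\}$. So $(\psi_0,\varphi)$ defines a ccp lift $\psi\colon A\to E$ of $\varphi$.

To check equivariance, let $a\in A(U)$ and choose $y\in E(U)$ with $q(y)=\varphi(a)$. Then $\psi(a)-y\in B$, and its image under $\sigma$ is $\psi_0(a)-\sigma(y)\in M(B)(U)$. Hence $\psi(a)-y\in B(U)$, and so $\psi(a)\in E(U)$. This completes the proof of Theorem 1. ∎

## 6. Consequences

A nuclear C\*-algebra is exact, and every ccp map defined on it is nuclear. Applying Theorem 1(i) to the identity map gives the following strengthening of [G1, Theorem 5.7], where $B$ is also assumed separable and nuclear.

**Corollary 9.** *Let $0\to B\to E\to A\to0$ be an extension of $X$-C\*-algebras. If $A$ is separable, nuclear and lower semicontinuous, and $B$ is upper semicontinuous, then the extension has an equivariant ccp section.*

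A *C\*-algebra over $X$* is an upper semicontinuous $X$-C\*-algebra with $A(X)=A$ and $A(U\cap V)=A(U)\cap A(V)$. It is *continuous* if it is also lower semicontinuous.

We recall the definitions of Dadarlat and Meyer [DM]. Put $T=[0,\infty)$. For a C\*-algebra $Y$ over $X$, consider
$$0\to C_0(T,Y)\to C_b(T,Y)\to Y_\infty\to0.\tag{3}$$
This is an extension of $X$-C\*-algebras, with ideals $C_0(T,Y(U))$, $C_b(T,Y(U))$, and the image of the latter in $Y_\infty$.

An *approximately equivariant asymptotic morphism* from $A$ to $Y$ is a map $A\to C_b(T,Y)$ that induces an equivariant \*-homomorphism $A\to Y_\infty$. Two are *equivalent* if they induce the same homomorphism. A homotopy is such a morphism into $C([0,1],Y)$, and $[[A,Y]]_X$ is the set of homotopy classes. Allowing only equivariant ccp maps, both as morphisms and as homotopies, gives $[[A,Y]]^{\rm cp}_X$.

Let $X$ be second countable and let $A,B$ be separable C\*-algebras over $X$. Write $A'=C_0(\mathbb R,A)\otimes\mathbb K$, and similarly $B'$. By definition and by [DM, Theorem 5.2] respectively,
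$$\mathrm E(X;A,B)=[[A',B']]_X,\qquad KK(X;A,B)\cong[[A',B']]_X^{\rm cp},$$
where the isomorphism is natural.

**Corollary 10.** *Let $X$ be second countable, and let $A,B$ be separable C\*-algebras over $X$ with $A$ nuclear and continuous. Then $KK(X;A,B)\cong\mathrm E(X;A,B)$ naturally.*

*Proof.* The deduction follows [DM] and [G1]. The algebra $A'$ is separable and nuclear. It is lower semicontinuous, since an element lies in $A'(U)$ exactly when all matrix entries of all its values lie in $A(U)$.

Tensoring with a fixed C\*-algebra preserves closed sums of ideals. So the kernel in (3) is upper semicontinuous for $Y=B'$ and for $Y=C([0,1],B')$. By Theorem 1(i), every approximately equivariant asymptotic morphism from $A'$ to either algebra is equivalent to an equivariant ccp one.

Equivalent morphisms are joined by the straight-line homotopy, which is equivariant and ccp if both ends are. Hence the case $Y=B'$ shows that the natural map $[[A',B']]_X^{\rm cp}\to[[A',B']]_X$ is surjective. For injectivity, take a homotopy between two equivariant ccp morphisms and replace it by an equivalent equivariant ccp homotopy. Its ends are equivalent to the original morphisms, so they can be joined to them by straight lines. ∎
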